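# A short proof of observability for Schrödinger operators on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq and Zworski proved that the Schrödinger equation with a smooth potential on a two-dimensional torus is observable from every nonempty open set in every positive time. We give a short proof that uses only Fourier series, one weak limit, and the classical unique continuation theorem for $\Delta U=qU$. It works without change on every flat torus of every dimension.

## 1. Introduction

Let $\mathbb T=\mathbb R^d/\Gamma$, where $d\ge1$ and $\Gamma$ is any lattice of full rank. Write $\|\cdot\|$ for the norm of $L^2(\mathbb T)$.

**Theorem.** *Fix $V\in C^\infty(\mathbb T)$, real or complex valued. For every nonempty open set $\Omega\subset\mathbb T$ and every $T>0$ there is a constant $K$ such that every solution $u\in C([0,T];L^2(\mathbb T))$ of*
$$i\partial_tu=(-\Delta+V)u$$
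*satisfies*
$$\|u(0)\|^2\le K\int_0^T\|u(t)\|_{L^2(\Omega)}^2\,dt. \tag{1}$$

The main theorem of Burq and Zworski [BZ, Theorem 2] is the case of real $V$ and $\Gamma=A\mathbb Z\times B\mathbb Z$, with $A/B$ rational or irrational. Their other two theorems follow from it, as recalled in Section 3.

### Previous results and proofs

For $V=0$, the estimate goes back to Haraux [Ha], Jaffard [Ja] and Komornik [Ko], who used lacunary Fourier series. With a potential there are three known approaches.

* **Normal forms.** Burq and Zworski [BZ] use semiclassical defect measures to isolate a rational direction. A pseudodifferential normal form then reduces the problem to a one-dimensional estimate, which is proved separately and uniformly in a Floquet parameter. A dyadic decomposition and the compactness–uniqueness argument of [BLR] finish the proof. Adding dispersive estimates, Bourgain, Burq and Zworski [BBZ] reach $V\in L^2$ for $d=2$.
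* **Two-microlocal measures.** Anantharaman and Macià [AM] treat all dimensions and Riemann integrable potentials. They deduce (1) from a structure theorem for semiclassical measures, obtained by successive second microlocalizations.
* **Clusters of lattice points.** Bourgain [Bo] treats bounded potentials for $d=3$. Burq and Zhu [BZh] treat all dimensions and large classes of rough potentials and observation sets. They use the cluster structure of lattice points near a paraboloid, Fourier restriction spaces, induction on the dimension, and compactness–uniqueness. Le Balc'h and Yu [LY] make this method quantitative for $V=0$.

### What is new

The contribution is the proof. It uses no pseudodifferential operators, defect measures, normal forms, dyadic or cluster decompositions, or induction on the dimension. It assumes no other observability estimate, not even for $V=0$ or $d=1$. High and low frequencies are treated together, so there is no compact remainder to remove.

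The difficulty in arguing by contradiction is that a normalized sequence violating (1) may converge weakly to zero. We avoid this by the pigeonhole principle. It supplies one Fourier mode such that, after moving that mode to frequency zero and dividing by its coefficient, the sequence is bounded in a negative Sobolev space and still tends to zero on part of $\Omega$. The weak limit is then a *nonzero* distribution that solves a Schrödinger equation and vanishes on an open set. An explicit power series shows that this is impossible.

Beyond basic analysis, we quote only the following classical fact. Elliptic unique continuation is also an input in [BZ].

> **(UC)** Let $D\subset\mathbb R^N$ be open and connected, and let $q\in C^\infty(D;\mathbb C)$ be bounded. If a distribution $U$ on $D$ solves $\Delta U=qU$ and vanishes on a nonempty open subset, then $U=0$.

Here $U$ is smooth by elliptic regularity, so this is the unique continuation theorem for $|\Delta U|\le C|U|$. See [Ar] or [RS, Theorem XIII.63].

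### Sources of the ideas

The averaged potential in Step 2 appears in [BZ] and [AM], and Galilean recentring of frequencies is used in [BZh]. Step 1 is a frequency-space relative of Lieb's method of finding a good translate by averaging over all translates [Lb]. Passing from approximate $L^2$ solutions to a polynomially bounded exact solution of a limit equation is familiar in spectral theory; see [LS].

The series in Step 3 amounts to using Tychonoff's power series solution as a transmutation kernel, in the spirit of Ervedoza and Zuazua [EZ]. Much more general uniqueness theorems for Schrödinger equations are due to Tataru, Robbiano–Zuily and Hörmander (see [FLL]). We do not use them.

## 2. Proof of the theorem

### Notation

Give $\mathbb T$ total measure $1$. Let $\Lambda=\{k\in\mathbb R^d:k\cdot\Gamma\subset2\pi\mathbb Z\}$ and $e_k(x)=e^{ik\cdot x}$, and write $f=\sum_{m\in\Lambda}\hat f(m)e_m$. For functions of $(t,x)$, Fourier coefficients are taken in $x$. We use the Hilbert spaces
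$$X=H^{-d}(\mathbb T),\qquad \|f\|_X^2=\sum_{m\in\Lambda}\frac{|\hat f(m)|^2}{(1+|m|^2)^{d}},\qquad Y=L^2(0,T;X).$$
Multiplication by a smooth function of $x$ is bounded on $H^d$, hence on its dual $X$, and hence on $Y$.

Since $\widehat{e_{-k}f}(m)=\hat f(m+k)$, Parseval's identity gives
$$\sum_{k\in\Lambda}\|e_{-k}f\|_X^2=c\,\|f\|^2,\qquad c=\sum_{m\in\Lambda}(1+|m|^2)^{-d}<\infty. \tag{2}$$

Fix $a\in C_c^\infty(\Omega)$ with $0\le a\le1$ and $a\not\equiv0$. **Suppose that (1) fails for every $K$.** Then there are solutions $u_n$ with
$$\|u_n(0)\|=1,\qquad \int_0^T\|au_n\|^2dt\le\frac1n,\qquad \int_0^T\|u_n\|^2dt\le M.$$
The last bound holds with $M=Te^{2T\|V\|_\infty}$ by the energy estimate, and with $M=T$ if $V$ is real.

### Step 1. Choose one frequency

Put $C=c(M+2)$. Applying (2) to $u_n(t)$ and to $au_n(t)$ gives
$$\sum_{k\in\Lambda}\Big(\|e_{-k}u_n\|_Y^2+n\|a\,e_{-k}u_n\|_Y^2\Big)\le c(M+1)<C=\sum_{k\in\Lambda}C\,|\hat u_n(0,k)|^2 .$$
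So for some $k=k_n$ the summand on the left is strictly smaller than the summand on the right. In particular $\hat u_n(0,k_n)\neq0$, and
$$v_n=\frac{e^{i|k_n|^2t}\,e_{-k_n}\,u_n}{\hat u_n(0,k_n)}$$
satisfies
$$\hat v_n(0,0)=1,\qquad \|v_n\|_Y^2\le C,\qquad \|av_n\|_Y^2\le C/n. \tag{3}$$
Since $|m+k_n|^2-|k_n|^2=|m|^2+2k_n\cdot m$, the equation for $u_n$ becomes
$$i\partial_t\hat v_n(t,m)=\big(|m|^2+2k_n\cdot m\big)\hat v_n(t,m)+\widehat{Vv_n}(t,m),\qquad m\in\Lambda. \tag{4}$$

For $m=0$ the first term on the right vanishes. By Cauchy–Schwarz,
$$|\hat v_n(t,0)-1|\le\int_0^t|\widehat{Vv_n}(s,0)|\,ds\le\sqrt t\,\|Vv_n\|_Y .$$
The norms $\|Vv_n\|_Y$ are bounded by (3). Hence there is $\delta\in(0,T)$, independent of $n$, such that
$$\operatorname{Re}\hat v_n(t,0)\ge\tfrac12\qquad\text{for }0\le t\le\delta. \tag{5}$$

### Step 2. Take a weak limit

By (3) and a diagonal argument, we may pass to a subsequence such that $v_n\rightharpoonup v$ weakly in $Y$ and, for every $m\in\Lambda$, the numbers $k_n\cdot m$ have a limit in $[-\infty,+\infty]$. Then $Vv_n\rightharpoonup Vv$ and $av_n\rightharpoonup av$. From (3) and (5),
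$$av=0,\qquad \operatorname{Re}\hat v(t,0)\ge\tfrac12\quad\text{for a.e. }t\in(0,\delta). \tag{6}$$

The set
$$E=\{\xi\in\mathbb R^d:\ k_n\cdot\xi\text{ has a finite limit}\}$$
is a linear subspace, and the limit is a linear function of $\xi\in E$. Write it as $\theta\cdot\xi$ with $\theta\in\mathbb R^d$.

Fix $m\in\Lambda$ and let $n\to\infty$ in (4), in the sense of distributions on $(0,T)$. If $m\notin E$, then $|k_n\cdot m|\to\infty$, and we first divide (4) by $2k_n\cdot m$. The result is
$$\begin{aligned}
i\partial_t\hat v(t,m)&=(|m|^2+2\theta\cdot m)\,\hat v(t,m)+\widehat{Vv}(t,m)&&\text{if }m\in E,\\
\hat v(t,m)&=0&&\text{if }m\notin E.
\end{aligned}\tag{7}$$

Let $W=\sum_{m\in\Lambda\cap E}\hat V(m)e_m$, which is smooth because $\hat V$ decays rapidly. For $l\in E$ we have $m-l\in E$ exactly when $m\in E$. So the second line of (7) gives
$$\widehat{Wv}(t,m)=\sum_{l\in\Lambda\cap E}\hat W(m-l)\,\hat v(t,l)=\begin{cases}\widehat{Vv}(t,m),&m\in E,\\ 0,&m\notin E.\end{cases}$$
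Thus (7) implies, coefficient by coefficient, that
$$i\partial_tv=Pv\quad\text{on }(0,T)\times\mathbb T,\qquad P=-\Delta-2i\theta\cdot\nabla+W. \tag{8}$$

### Step 3. Apply elliptic unique continuation

We show that (6) and (8) are incompatible. We first recall the bounds on the derivatives of the standard bump function.

Let $h(t)=e^{-1/t}$ for $t>0$ and $h(t)=0$ for $t\le0$. For $t>0$ we have $\operatorname{Re}(1/z)>1/(2t)$ on the disc $|z-t|<t$. Cauchy's estimate and the inequality $y^je^{-y}\le j!$ for $y\ge0$ give
$$|h^{(j)}(t)|\le j!\,t^{-j}e^{-1/(2t)}\le2^j(j!)^2 .$$
The smooth function $g(t)=h(t-\delta/2)\,h(\delta-t)$ is positive on $(\delta/2,\delta)$ and zero elsewhere. By Leibniz's rule,
$$|g^{(j)}|\le4^j(j!)^2\le4^j(2j)!. \tag{9}$$

For $j\ge0$ define
$$f_j=(-i)^j\int_0^Tg^{(j)}(t)\,v(t)\,dt\ \in X .$$
These distributions have three properties.

* By (6), $af_j=0$ for all $j$. Also $f_0\ne0$, because $\operatorname{Re}\hat f_0(0)\ge\frac12\int g>0$.
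* Testing (8) against $(-i)^jg^{(j)}\in C_c^\infty(0,T)$ gives $Pf_j=f_{j+1}$.
* By (9), $\|f_j\|_X\le4^j(2j)!\,\sqrt T\,\|v\|_Y$.

Therefore the power series
$$w(r)=\sum_{j\ge0}\frac{r^{2j}}{(2j)!}\,f_j$$
converges in $X$ for $|r|<\frac12$. Differentiating term by term, and using the continuity of $P:X\to H^{-d-2}$, we obtain
$$\partial_r^2w=Pw,\qquad aw=0,\qquad w(0)=f_0\neq0 .$$

Regard $w$ as a distribution on $D=(-\frac12,\frac12)\times\mathbb R^d$, periodic in $x$, and put $U=e^{i\theta\cdot x}w$. The equation $\partial_r^2w=Pw$ becomes
$$(\partial_r^2+\Delta_x)\,U=(W-|\theta|^2)\,U .$$
Moreover $U$ vanishes on the nonempty open set $\{(r,x)\in D:a(x)\ne0\}$. By (UC), $U=0$. Since $r\mapsto w(r)\in X$ is continuous, this gives $w(0)=0$, a contradiction. The theorem is proved. ∎

## 3. Consequences and remarks

For completeness we deduce Theorems 1 and 3 of [BZ] by the standard arguments. Let $V$ be smooth and real, let $H=-\Delta+V$, and let $\Omega$ be open and nonempty.

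**Corollary 1 (stationary estimate).** *There is $K'$ such that, for all $\lambda\in\mathbb C$ and $u\in H^2(\mathbb T)$,*
$$\|u\|\le K'\big(\|(H-\lambda)u\|+\|u\|_{L^2(\Omega)}\big).$$

*Proof.* Since $H$ is self-adjoint, $\|(H-\operatorname{Re}\lambda)u\|\le\|(H-\lambda)u\|$. So we may assume that $\lambda$ is real. Duhamel's formula gives $\|e^{-itH}u-e^{-it\lambda}u\|\le t\|(H-\lambda)u\|$ for $t\ge0$. Now apply (1) to $e^{-itH}u$ with $T=1$. ∎

**Corollary 2 (exact control).** *For every $T>0$ and $u_0\in L^2(\mathbb T)$ there is $f\in L^2((0,T)\times\Omega)$ such that the solution of $(i\partial_t-H)u=\mathbf 1_\Omega f$, $u(0)=u_0$, satisfies $u(T)=0$.*

*Proof.* This is Lions's Hilbert uniqueness method [Li]. By (1), the bounded self-adjoint operator $G=\int_0^Te^{itH}\mathbf 1_\Omega e^{-itH}dt$ satisfies $G\ge1/K$, so it is invertible. Let $f(t)$ be the restriction to $\Omega$ of $-ie^{-itH}G^{-1}u_0$. Then
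$$e^{iTH}u(T)=u_0-i\int_0^Te^{itH}\mathbf 1_\Omega f(t)\,dt=u_0-GG^{-1}u_0=0.\qquad∎$$

**Remarks.**

1. *Where the geometry went.* For $d=2$ the group $\Lambda\cap E$ has rank $2$, $1$ or $0$. In rank $2$ the $k_n$ are bounded and $W=V$, which is the low-frequency case. In rank $1$, $W$ is the average of $V$ along a family of closed geodesics, which is the potential produced by the normal form in [BZ]. In rank $0$ the limit $v$ does not depend on $x$. The proof never needs to distinguish these cases.

2. *The constant.* As in [BZ], the torus and the potential are fixed, and $K$ then depends only on $\Omega$ and $T$. If $\Omega$ is not dense, no single $K$ can serve for all $V$. Indeed, any smooth $\varphi>0$ with $\|\varphi\|=1$ is a stationary solution for $V=\Delta\varphi/\varphi$, and $\varphi$ can be arbitrarily small on $\Omega$.

3. *Scope.* Like the proof in [BZ], this one gives no explicit value of $K$. It uses the regularity of $V$ to multiply distributions, so it does not recover the results for rough potentials in [AM, BBZ, Bo, BZh].
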